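\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{cont}[thm]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GW}{\widehat{\mathrm W}}
\newcommand{\W}{\mathrm W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\jac}{jac}
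\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[An arithmetic Yau--Zaslow formula in every genus]{An arithmetic Yau--Zaslow formula in every genus and in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the arithmetic Yau--Zaslow formula of Pajwani and P\'al to curves of every geometric genus on a $K3$ surface. The curves are cut out of the Severi varieties by a polarity condition, and their weighted count is given exactly in the Grothendieck--Witt ring by formulas of Katz--Klemm--Vafa type. In characteristic $0$ we prove a version for all classes of positive square. For linear systems of integral curves containing finitely many rational curves, we prove the genus $0$ formula over every field of odd characteristic, with arbitrary singularities.
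\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a $K3$ surface over a field $k$, and let $L$ be an effective line bundle with $L^2=2g-2>0$. Over $\C$, the rational curves in $|L|$ are counted by the coefficient of $t^g$ in $\prod_d(1-t^d)^{-24}$. This formula of Yau and Zaslow \cite{YZ} was proved in \cite{Be} and \cite{BL} for primitive classes, and in \cite{KMPS} for all classes. Kharlamov and R\u asdeaconu \cite{KR} found its real analogue. Our point of departure is the following common refinement, with values in the Grothendieck--Witt ring $\GW(k)$.

\begin{thm}[Pajwani--P\'al, \cite{PP}]\label{pp}
Suppose that $\mathrm{char}(k)=0$, that the curves in $|L|$ are geometrically integral, and that the rational ones are nodal. Then a count of the rational curves, with weights determined by their nodes, is congruent to the motivic Euler characteristic $\chi^{mot}(X^{[g]})$ modulo an ideal $J_g\subset\GW(k)$.
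\end{thm}

The ideal $J_g$ contains every element with trivial rank, signatures and discriminant. The same paper expresses $\chi^{mot}(X^{[g]})$, modulo such elements, through symmetric powers of $X$; see also \cite{PP2}.

Over $\C$ the Yau--Zaslow formula is the genus $0$ term of the formula of Katz, Klemm and Vafa \cite{KKV}, proved in \cite{MPT} and \cite{PT}. Our main aim is to extend Theorem \ref{pp} to positive genus and to positive characteristic, with no error term. Curves of geometric genus $h$ move in $h$-dimensional families, so $h$ conditions have to be imposed. Point conditions do not give an invariant count with the usual weights (Remark \ref{points}), and we use a polarity instead.

\begin{notn}\label{polar}
Put $B=|L|$. For a point $b$ of $B$ let $C=C_b$ be the corresponding curve, let $k(C)=k(b)$, and let $\nu:\widetilde C\to C$ be the normalisation of the reduced geometric curve. We have $T_bB=H^0(\omega_C)\supset H^0(\omega_{\widetilde C})$. Fix an alternating form on $H^0(X,L)$, or equivalently a section $\theta$ of $\Omega^1_B(2)$. We call $C$ \emph{polar} if $\theta(b)$ vanishes on $H^0(\omega_{\widetilde C})$. For a nodal hyperplane section this says that the pole of the hyperplane with respect to $\theta$ lies in the linear span of the nodes. We call $C$ \emph{rational} if all components of $\widetilde C$ are rational. Rational curves are polar for every $\theta$.

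Suppose that $C$ is polar, geometrically integral of geometric genus $h$, and \emph{immersed}, meaning that its branches are smooth. In positive characteristic we require it to be nodal. We attach two square classes in $k(C)$ to $C$.

The first, $w(C)$, is the sign character of the Galois action on the set of ordered pairs of distinct branches which meet with odd multiplicity. If $C$ is nodal, with tangents at $p$ defined over $k(p)(\sqrt{\alpha_p})$, then
$$w(C)=\prod_pN_{k(p)/k(C)}(\alpha_p),$$
which is the Welschinger weight of \cite{Le1} and \cite{KLSW}, up to sign conventions.

For the second, note that near $b$ the curves of geometric genus $h$ form a smooth variety $\Sigma$ with tangent space $H^0(\omega_{\widetilde C})$. Thus $b$ is a zero of the twisted $1$-form $\theta|_\Sigma$, and we let $\jac(C)$ be its Jacobian determinant, with $\jac(C)=1$ if $h=0$.

Finally, $\theta(b)$ is a section of $\nu_*\cO/\cO_C$ by Serre duality. We call $C$ \emph{simple} if $\jac(C)\ne0$ and this section takes distinct values on the branches through each singular point.
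\end{notn}

\begin{notn}
Let $p(n)$ be the number of partitions of $n$, and $s(n)$ the number of self-conjugate ones. Write $\chi^{mot}(X)=\sum_{i=1}^{24}\qf{a_i}$, and put
$$f_a(t)=\sum_{n\ge0}\Big(s(n)\qf{a^n}+\frac{p(n)-s(n)}2\big(\qf2+\qf{2a}\big)\Big)t^n,\qquad Z_X(t)=\prod_{i=1}^{24}f_{-a_i}(t).$$
Define $n_{g,h}\in\GW(k)$ and $r_{g,h}\in\mathbb Z$ by
\begin{align}
\sum_{g,h}n_{g,h}\,x^ht^g&=Z_X(t)\prod_{d\ge1}\Big(1-\frac{x^2t^{2d}}{(1-t^{2d})^2}\Big)^{-1},\label{nseries}\\
\sum_{g,h}r_{g,h}(2-y-y^{-1})^ht^g&=\frac{\prod_{d\ge1}(1-t^d)^{-20}(1-yt^d)^{-2}(1-y^{-1}t^d)^{-2}}{1-2\sum_{d,e\ge1}e\,(2-y^d-y^{-d})\,t^{de}}.\label{rseries}
\end{align}
\end{notn}

\begin{thm}[Arithmetic Yau--Zaslow formula in every genus]\label{main}
Suppose that $\mathrm{char}(k)=0$, that the curves in $|L|$ are geometrically integral, and that $\theta$ is general. Let $h\ge0$, and if $h=0$ assume that the rational curves are immersed. Then the polar curves of geometric genus $h$ are simple and finite in number. Summing over them, we have
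\begin{equation}\label{maineq}
\sum_C\Tr_{k(C)/k}\qf{w(C)\jac(C)}=n_{g,h}+\tfrac12(r_{g,h}-\rank n_{g,h})\,\mathbb H\quad\text{in }\GW(k).
\end{equation}
\end{thm}

For $h=0$ the sum runs over all rational curves, and the right hand side is the coefficient of $t^g$ in $Z_X(t)$. For $h>0$ nothing is assumed about singularities. The next theorem allows imprimitive classes, as well as reducible and non-reduced curves.

\begin{thm}[Arbitrary classes]\label{classes}
Suppose that $\mathrm{char}(k)=0$, and that $\theta$ has finitely many polar curves, as a general $\theta$ does. Then each polar curve has local multiplicities $m_0(C)\in\GW(k)$ and $m_h(C)\in\W(k)$ for $h>0$, with the following properties.
\begin{enumerate}
\item[$(i)$] We have $\sum_Cm_0(C)=n_{g,0}$ in $\GW(k)$, and $\sum_Cm_h(C)=n_{g,h}$ in $\W(k)$ for $h>0$.
\item[$(ii)$] The element $m_0(C)$ is independent of $\theta$, and is zero unless $C$ is rational.
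\item[$(iii)$] If $C$ is simple of geometric genus $h$, then $m_h(C)=\Tr_{k(C)/k}\qf{w(C)\jac(C)}$ and the other multiplicities of $C$ vanish.
\end{enumerate}
\end{thm}

\begin{thm}[Odd characteristic]\label{charp}
Let $k$ be any field of odd characteristic, and suppose that the curves in $|L|$ are geometrically integral.
\begin{enumerate}
\item[$(i)$] Suppose that $|L|$ contains finitely many rational curves, which holds unless $X_{\overline k}$ is uniruled. Then their multiplicities $m_0(C)$, given in Definition \ref{multp}, satisfy $\sum_Cm_0(C)=n_{g,0}$ in $\GW(k)$. If $C$ is nodal then $m_0(C)=\Tr_{k(C)/k}\qf{w(C)}$.
\item[$(ii)$] Formula \eqref{maineq} holds for every $\theta$ whose polar curves of geometric genus at most $h$ are simple.
\end{enumerate}
\end{thm}

We do not treat non-integral curves or moving rational curves in positive characteristic. Nor do we evaluate the multiplicities of non-integral curves in closed form.

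Like Beauville \cite{Be}, we use the moduli space $\pi:M\to B$ of sheaves on the curves in $|L|$. The proof has four steps:
\begin{enumerate}
\item[$(i)$] a G\"ottsche formula for the cohomology of $X^{[g]}$, viewed as a representation of $\mathfrak{sl}_2$ with an invariant form,
\item[$(ii)$] a comparison between $M$ and $X^{[g]}$ over $k$,
\item[$(iii)$] a localisation to the polar curves using the Koszul complex of $\pi^*\theta$, which replaces the Fubini theorem of \cite{PP},
\item[$(iv)$] the calculation of the local terms.
\end{enumerate}
Several ideas are taken from elsewhere. Separating genera by a relative Lefschetz action goes back to Gopakumar and Vafa, see \cite{HST} and \cite{MT}. Exchanging the perverse filtration for the Hodge filtration is due to Shen and Yin \cite{SY}, and Markman's operators were used over non-closed fields by Frei \cite{Fr}. Koszul complexes compute quadratic Euler numbers in \cite{BW}. Conormal varieties of Severi varieties appear in this setting in \cite{MS2}. Proposition \ref{cosection} adapts the cosection localisation of Kiem and Li \cite{KL}.

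\begin{cont}
Section 2 contains the linear algebra. Sections 3 to 6 carry out the four steps in order. Section 7 proves Theorems \ref{main} and \ref{classes} and compares them with the earlier formulas. Section 8 proves Theorem \ref{charp}.
\end{cont}

\subsection{Notation and conventions}
Unless stated otherwise $\mathrm{char}(k)=0$. Geometric statements may then be checked over $\C$, by descending to a finitely generated field. We write $\mathbb H=\qf1+\qf{-1}$ and $\W(k)=\GW(k)/(\mathbb H)$. An element of $\GW(k)$ is determined by its rank and its Witt class. Sums over curves are sums over closed points of $B$.

For $Y$ smooth and projective, $H^*(Y)=\bigoplus H^q(Y,\Omega^p)$ is the Hodge cohomology ring, graded by $p+q$. Its trace $\int$ takes the value $1$ on the class of a rational point. If $H^*(Y)$ is even, then $\chi^{mot}(Y)$ is the class of the form $\int xy$, by \cite[Theorem 1.3]{LR}. In that case, over $\C$, the Hodge decomposition rescaled by powers of $2\pi i$ identifies $H^*(Y)$ with singular cohomology, compatibly with products, traces and Chern classes. We fix $\sigma\in H^0(\Omega^2_X)$ and $\tau\in H^2(\cO_X)$ with $\int\sigma\tau=1$, and use the same letters for the induced classes on $X^{[n]}$.

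\section{Lefschetz spaces}
In this section we introduce a ring in which all genera can be recorded at once.

\begin{defn}
A \emph{Lefschetz space} is a finite dimensional graded $k$-vector space $V$ with an endomorphism $\eta$ of degree $2$ and a non-degenerate bilinear form $S$ pairing $V^i$ with $V^{-i}$. We require that $\eta^i:V^{-i}\to V^i$ is bijective for $i\ge0$, and that
$$S(\eta x,y)=-S(x,\eta y),\qquad S(y,x)=(-1)^iS(x,y)\quad(x\in V^i).$$
Thus $V$ is a representation of $\mathfrak{sl}_2$ with an invariant form. Orthogonal sums and tensor products, modulo hyperbolic spaces, give a Witt ring of Lefschetz spaces. For $i\geq 0$ let $Q_i$ be the symmetric form $S(x,\eta^iy)$ on $V^{-i}$. Let $U_i=k[\eta]/(\eta^{i+1})$, with $1$ in degree $-i$ and $S(1,\eta^i)=1$, and put $z=[U_1]$.
\end{defn}

\begin{lemma}\label{wittring}
The Witt ring of Lefschetz spaces is the polynomial ring $\W(k)[z]$. The class $[V]$ is determined by the Witt classes of the $Q_i$, and its constant term is $[Q_0]$.
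\end{lemma}
\begin{proof}
Let $P_i\subset V^{-i}$ be the kernel of $\eta^{i+1}$, with the form $Q_i$. The Lefschetz decomposition $V=\bigoplus P_i\otimes U_i$ is orthogonal, so the $[U_i]$ are a basis over $\W(k)$. Moreover $[P_i]=[Q_i]+[Q_{i+2}]$ in $\W(k)$. Since $z^i$ is $\qf{i!}[U_i]$ plus lower terms, the powers of $z$ are also a basis. Finally $Q_0$ is hyperbolic on $U_1^{\otimes i}$ for $i>0$.
\end{proof}

\begin{lemma}\label{abelian}
Let $A$ be a torsor under an abelian variety of dimension $h$, and let $\eta\in H^1(A,\Omega^1)$ satisfy $\int\eta^h=h!$. Place $H^j(A,\Omega^j)$ in degree $2j-h$, and put $S(x,y)=(-1)^j\int xy$ for $x$ in this group. Then $\bigoplus_jH^j(A,\Omega^j)$ is a Lefschetz space of class $z^h$.
\end{lemma}
\begin{proof}
The ring $H^*(A)$ is the exterior algebra on $H^0(\Omega^1)\oplus H^1(\cO)$. Choose bases $a_i$ and $b_i$ of these two spaces with $\eta=\sum a_ib_i$, so that $\int\prod a_ib_i=1$. Give $a_i$ and $b_i$ the weights $e_i$ and $-e_i$ in $\mathbb Z^h$. The operator $\eta$ preserves weights, and $S$ pairs opposite weights. So the non-zero weights form a hyperbolic summand. The weight zero part is $\bigotimes_i(k\oplus k\,a_ib_i)=U_1^{\otimes h}$.
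\end{proof}

We also need a standard form of homotopy invariance.

\begin{lemma}\label{homotopy}
Let $E$ be a perfect complex over $k[s]$ with a perfect pairing $E\otimes E\to k[s][-2n]$, whose symmetry has the sign that makes it symmetric on $H^n$. Then the forms on $H^n$ of the derived fibres at $s=0$ and $s=1$ are Witt equivalent.
\end{lemma}
\begin{proof}
Let $T$ be the torsion of $H^n(E)$. By duality the form on $H^n(E)/T$ is unimodular, and $T$ is dual to the torsion of $H^{n+1}(E)$. So in $H^n$ of a fibre the image of $T$ is totally isotropic, and its orthogonal is the image of $H^n(E)$. The fibre is therefore Witt equivalent to the fibre of $H^n(E)/T$. Now use $\W(k[s])=\W(k)$.
\end{proof}

\section{A G\"ottsche formula for Lefschetz spaces}
Here we compute the right hand side of our formulas.

\begin{defn}
Let $G_n=\bigoplus_pH^n(X^{[n]},\Omega^p)$, graded by $p-n$, with $\eta=\sigma$ and $S(x,y)=(-1)^{\deg(x)/2}\int xy$, where $\deg$ is the cohomological degree. This is a Lefschetz space, because $\sigma$ is symplectic and $X^{[n]}$ has no odd cohomology.
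\end{defn}

\begin{thm}\label{goettsche}
We have $\sum_n\qf{-1}^n\chi^{mot}(X^{[n]})t^n=Z_X(t)$, and
$$[G_g]=\sum_{h\text{ even}}(-1)^{h/2}n_{g,h}z^h\quad\text{in }\W(k)[z].$$
\end{thm}
\begin{proof}
We work in the Witt ring of $\mathfrak{sl}_2$-representations with invariant symmetric forms. The odd weight part of such a representation has alternating multiplicity spaces, so it is hyperbolic. This ring is therefore $\W(k)[z^2]$. The formulas defining $G_n$ make all of $H^*(X^{[n]})$ such a representation. Its class is $[G_n]$, since the groups $H^q(\Omega^p)$ with $q<n$ and with $q>n$ form dual isotropic subrepresentations.

Given $E=(E,S,\eta)$, put $E_d=(E,dS,d\eta)$. Equip $\Sym(\bigoplus_{d\ge1}E_dt^d)$ with the form $(x_1\cdots x_m,y_1\cdots y_m)=\mathrm{perm}(x_i,y_j)$, and let $\eta$ act as a derivation. Let $\Phi(E)$ be the resulting power series in $t$. Then $\Phi$ takes orthogonal sums to products.

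Nakajima's operators $\mathfrak q_d$ are given by correspondences over $k$. They identify $\bigoplus_nH^*(X^{[n]})t^n$ with $\Sym(\bigoplus_dH^*(X)t^d)$, and they identify the Poincar\'e pairing with the permanent form built from $(-1)^{d-1}d\int_X$; see \cite{Na} and \cite{Leh}. The operator $\mathfrak q_d(a)$ has the bidegree of $a$ plus $(d-1,d-1)$, so the sign in $S$ absorbs the factor $(-1)^{d-1}$. Also $[\sigma,\mathfrak q_d(a)]=d\,\mathfrak q_d(\sigma a)$, as $\sigma$ is pulled back from the symmetric power. Hence $\sum[G_n]t^n=\Phi(H^*(X))$.

Let $E=\qf a$ with trivial action. The $t^n$ part of $\Phi(E)$ is the space of symmetric functions of degree $n$, with the Hall form multiplied by $a^{\ell(\lambda)}$ on the line spanned by the power sum $p_\lambda$. The involution $p_\lambda\mapsto(-1)^{n-\ell(\lambda)}p_\lambda$ permutes the orthonormal Schur basis by conjugating partitions. So, with $e=(p(n)-s(n))/2$, the Hall form is $s(n)\qf1+e\qf2$ on the $+1$ eigenspace and $e\qf2$ on the $-1$ eigenspace. These are rescaled by $a^n$ and $a^{n+1}$ modulo squares, which gives $\Phi(\qf a)=f_a$ in $\GW(k)[[t]]$. The form $S$ on $H^*(X^{[n]})$ has class $\qf{-1}^n\chi^{mot}(X^{[n]})$, so forgetting the action proves the first claim.

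Now let $E=U\oplus U^*$ be hyperbolic, so that $E_d\cong E$. For a representation $R$ let $\psi(R)$ be the class of $\mathrm{End}(R)$ with the form $\mathrm{tr}(xy)$. The map $\psi$ is additive and multiplicative. In $\Sym E$ the terms $\Sym^aU\otimes\Sym^bU^*$ with $a\ne b$ form a hyperbolic summand, so
$$\Phi(E)=\prod_d\sum_m\psi(\Sym^mU)t^{2dm}.$$
If $\dim U=2$, this equals $\prod_d(1-\psi(U)t^{2d}+t^{4d})^{-1}$ by the Clebsch--Gordan rule. Under $\mathrm{End}(U_1)=U_1\otimes U_1$ the trace form is $-S\otimes S$ on $\Sym^2U_1$, and it is $S\otimes S=\qf2$ on $\bigwedge^2U_1$. So $\psi(U_1)+z^2=2\qf2=2$.

The space $H^*(X)$ is the sum of the trivial representation $H^1(\Omega^1)$ and the hyperbolic space on $k\oplus k\sigma\cong U_1$. Making the action trivial replaces $\psi(U_1)$ by $2$ and gives $Z_X(t)$. Therefore
$$\sum_n[G_n]t^n=Z_X(t)\prod_d\frac{(1-t^{2d})^2}{(1-t^{2d})^2+z^2t^{2d}},$$
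which is \eqref{nseries} with $x^2=-z^2$.
\end{proof}

\section{Polar curves and the moduli space of sheaves}
In this section we relate polar curves to the critical points of the support map, and then compare the moduli space with $X^{[g]}$. The first two lemmas hold in any characteristic.

Let $M$ be the moduli space of stable sheaves on $X$ with Mukai vector $v=(0,L,1)$. A pure sheaf with this vector is stable exactly when its proper subsheaves have $\chi\le0$, so the polarisation plays no role. The variety $M$ is smooth and projective of dimension $2g$, and it has a universal sheaf. The Serre pairing on $T_FM=\Ext^1(F,F)$ is a symplectic form $\sigma_M$; see \cite{Mu} and \cite{HL}. Let $\pi:M\to B$ send a sheaf to its Fitting support.

\begin{defn}
Let $\Lambda_b$ be the kernel of the surjection $T^*_bB=H^1(\cO_C)\to H^1(\cO_{\widetilde C})$, so that $C$ is polar if and only if $\theta(b)\in\Lambda_b$. The union $\Lambda$ of the $\Lambda_b$ is constructible. If $C$ is integral then $\Lambda_b=H^0(\nu_*\cO/\cO_C)$, and we call $\xi\in\Lambda_b$ a \emph{generator} if its local lifts generate $\nu_*\cO$ as an $\cO_C$-algebra.
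\end{defn}

Generators form a dense open subset of $\Lambda_b$. Indeed, by Nakayama's lemma it suffices to have distinct values and non-zero derivatives at the points above each singular point. If $C$ is immersed, the condition is just that the values are distinct.

\begin{lemma}\label{dpi}
Let $F$ be a geometric point of $M$ above $b$.
\begin{enumerate}
\item[$(i)$] Up to a universal sign, the transpose of $d\pi_F$ is the natural map $H^1(\cO_C)\to H^1(\sEnd F)\hookrightarrow\Ext^1(F,F)$.
\item[$(ii)$] If $\mathrm{char}(k)=0$ or $C$ is integral, its kernel lies in $\Lambda_b$.
\item[$(iii)$] If $C$ is integral, the kernel contains a generator if and only if $F$ is the direct image of a line bundle on $\widetilde C$. The kernel is then $\Lambda_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a locally free resolution $E=[E_1\xrightarrow\phi E_0]$ of $F$, so that $C=\{\det\phi=0\}$. The map $\cO_C\to R\cH om(F,F)$ is represented by the chain map
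$$(\mathrm{adj}\,\phi,\mathrm{id}):[L^{-1}\xrightarrow{\det\phi}\cO_X]\to\sEnd(E).$$
In degree $1$ its dual is $\phi'\mapsto\pm\mathrm{tr}(\mathrm{adj}(\phi)\phi')$, the derivative of the determinant. So $\pm d\pi_F$ is induced by the resulting map $\rho:\sExt^1(F,F)\to\cO_C(C)$, and Serre duality gives $(i)$.

The sheaf $\nu^*F$ modulo torsion is a vector bundle of positive rank on each component. Taking traces and dividing by these ranks extends $\cO_C\to\nu_*\cO$ to $\sEnd F$, which gives $(ii)$. If $C$ is integral then $\sEnd F$ is a subalgebra of $\nu_*\cO$, and the kernel is $H^0(\sEnd F/\cO_C)$. This gives $(iii)$.
\end{proof}

For a local $1$-form $\xi$ on $B$, let $v_\xi$ be the vector field dual to $\pi^*\xi$ under $\sigma_M$. By $(i)$ it is tangent to the fibres of $\pi$. Up to sign, it is the infinitesimal action of $\xi(b)\in\mathrm{Lie}\Pic(C)$ by tensor product.

\begin{lemma}\label{limit}
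Let $\mathcal C$ be a flat proper family of geometrically integral curves over a complete discrete valuation ring. Let $\xi\in H^1(\mathcal C,\cO)$ lie in $\Lambda$ on the generic fibre. Then it lies in $\Lambda$ on the special fibre. If it is a generator there, the two fibres have the same geometric genus.
\end{lemma}
\begin{proof}
After a finite base change, the normalisation $\mathcal C'$ of $\mathcal C$ has smooth generic fibre. Its special fibre $C'$ is Cohen--Macaulay and generically isomorphic to the special fibre $C$ of $\mathcal C$. So $C'$ is a geometrically integral partial normalisation of $C$. It follows that $H^1(\mathcal C',\cO)$ is free and commutes with base change. Hence $\xi$ vanishes in it, and $\xi|_C\in H^0(\cO_{C'}/\cO_C)$. If $\xi|_C$ is a generator, then $C'$ is smooth.
\end{proof}

We recall two facts in characteristic $0$, for which see \cite{DH} and \cite{DS}. First, a family of integral curves of geometric genus $h$ on $X$ has dimension at most $h$. If equality holds and $h>0$, its general member is immersed. This is because the general tangent space embeds in $H^0(\omega_{\widetilde C}(-R))$, where $R$ is the ramification divisor of $\nu$.

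Second, for a singularity with smooth branches the $\delta$-constant stratum is smooth of codimension $\delta$, with tangent space given by the conductor. The conductor imposes independent conditions on $H^0(\omega_C)$. This justifies the description of $\Sigma$ in Notation \ref{polar}, and the curves over $\Sigma$ have a simultaneous normalisation. For nodal curves this second fact holds over any base.

\begin{lemma}\label{general}
For general $\theta$ there are finitely many polar curves. At the integral ones $\theta(b)$ is a generator, and the integral ones of positive geometric genus are simple.
\end{lemma}
\begin{proof}
Apply the first fact to the components of $C$. The locus where $h^1(\cO_{\widetilde C})=h$ has dimension at most $h$, and over it $\Lambda_b$ has codimension $h$. So $\dim\Lambda\le\dim B$. Over the integral curves, the non-generators form a subset of $\Lambda$ of dimension less than $\dim B$. So do the points above non-immersed curves of positive genus. As $\Omega^1_B(2)$ is globally generated, a general section meets $\Lambda$ in a finite set, misses these two subsets, and has non-degenerate zeros on each $\Sigma$.
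\end{proof}

Give $H^*(X)$ the Mukai pairing. We use the following theorem for $M$ and for $X^{[g]}$, whose Mukai vector is $v_0=(1,0,1-g)$.

\begin{thm}[Markman \cite{Ma}, see {\cite[\S2.1 and Theorem 2.4]{Ob}}]\label{markman}
Let $k=\C$. The Mukai maps $\vartheta:v^\perp\to H^2(M)$ and $\vartheta:v_0^\perp\to H^2(X^{[g]})$ are isometries for the Beauville--Bogomolov forms $q$. For every isometry $u$ of $H^*(X)$ with $u(v)=v_0$ there is a graded ring isomorphism $\gamma(u):H^*(M)\to H^*(X^{[g]})$ which preserves $\int$ and Chern classes, and satisfies $\gamma(u)\vartheta=\vartheta u$. It is given by a universal formula with rational coefficients in $u$ and the Chern characters of the universal sheaves.
\end{thm}

\begin{prop}\label{compare}
Let $\beta=c_1(\pi^*\cO(1))$. There are a $\pi$-ample rational divisor class $\eta$ and a graded ring isomorphism $\gamma:H^*(M)\to H^*(X^{[g]})$ over $k$, preserving $\int$ and Chern classes, with $\gamma(\eta)=\sigma$ and $\gamma(\beta)=\tau$. If $C$ is integral of geometric genus $h$, then $\int_A\eta^h=h!$ on $A=\nu_*\Pic^h(\widetilde C)\subset M$.
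\end{prop}
\begin{proof}
We have $\beta=\pm\vartheta(0,0,1)$, so $\beta$ is non-zero, nef and isotropic. It pairs positively with an ample class. Rescaling that class and adding a multiple of $\beta$ gives a $\pi$-ample $\eta$ with $q(\eta)=0$ and $q(\eta,\beta)=1$. By Witt's extension theorem, some isometry $u$ over $k$ sends $v,\vartheta^{-1}\eta,\vartheta^{-1}\beta$ to $v_0,\sigma,\tau$. Then $\gamma=\gamma(u)$ is defined over $k$.

The Mukai vector $\vartheta^{-1}\eta$ has rank $\pm1$. Grothendieck--Riemann--Roch for a Poincar\'e bundle on $\widetilde C\times A$ then shows that $\eta|_A$ is plus or minus the theta class. The sign is plus because $\eta|_A$ is ample.
\end{proof}

We fix this class $\eta$ from now on.

\section{Localisation at the polar curves}
The goal of this section is to write $[G_g]$ as a sum over the polar curves.

\begin{defn}
Let $K_\theta$ be the complex on $M$ with $\Omega^p_M\otimes\pi^*\cO(2p-2g)$ in degree $p$ and differential $\pi^*\theta\wedge$. For $x$ of degree $p$ and $y$ of degree $2g-p$, put $S(x,y)=(-1)^px\wedge y$. This is a perfect graded symmetric pairing of complexes $K_\theta\otimes K_\theta\to\omega_M[-2g]$. Right multiplication by $\eta\in H^1(\Omega^1_M)$ is a skew-adjoint morphism $K_\theta\to K_\theta(-2)[2]$ in the derived category.

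Suppose that there are finitely many polar curves. By Lemma \ref{dpi}, $K_\theta$ is exact away from their fibres. So $H^*(M,K_\theta)$ is the orthogonal sum of the spaces
$$V_b=\bigoplus_iV_b^i,\qquad V^i_b=(R^{2g+i}\pi_*K_\theta)_b.$$
After trivialising $\cO(1)$ near $b$, the class $\eta$ acts on $V_b$. A change of trivialisation multiplies $\eta$ by the square of a unit $u$, and this is undone by multiplying $V_b^i$ by $u^i$.
\end{defn}

\begin{thm}[Saito {\cite[5.1.13, 5.3.1]{Sa}} and Laumon \cite{La}; see {\cite[\S2]{PS}}]\label{saito}
Let $Y$ be a smooth projective complex variety of dimension $n$, let $\varphi:Y\to B$ be a morphism, and put $\cP_i={}^p\cH^i(R\varphi_*\Q[n])$. Let $\cE'$ be the derived direct image on $T^*B$ of the Koszul complex on $Y\times_BT^*B$ with terms $\Omega^p_Y$ and the tautological differential.
\begin{enumerate}
\item[$(i)$] The sheaf $\cH^{n+i}\cE'$ is the associated graded of the filtered $\mathcal D$-module of $\cP_i$. It is zero or Cohen--Macaulay of dimension $\dim B$, and its cycle is the characteristic cycle of $\cP_i$.
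\item[$(ii)$] The $i$-th power of a relatively ample class is an isomorphism $\cH^{n-i}\cE'\to\cH^{n+i}\cE'$.
\item[$(iii)$] The derived restriction of $\tau_{\le n+i}\cE'$ to the zero section has cohomology $P_iH^*(Y)$, where $P$ is the perverse filtration. The hyperplane class $\beta$ preserves $P$, and $\beta^j:\Gr^P_iH^{n+i-j}\to\Gr^P_iH^{n+i+j}$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{thm}\label{localise}
If there are finitely many polar curves, then each $V_b$ is a Lefschetz space, and $\sum_b[V_b]=[G_g]$ in $\W(k)[z]$.
\end{thm}
\begin{proof}
Let $T$ be the total space of $\Omega^1_B(2)$. The construction of $K_\theta$, applied to the tautological section, gives a complex on $M\times_BT$. Let $\cE$ be its derived direct image on $T$. Then $L(s\theta)^*\cE=R\pi_*K_{s\theta}$ for every scalar $s$. Locally on $B$ the complex $\cE$ agrees with $\cE'$, so parts $(i)$ and $(ii)$ of Theorem \ref{saito} apply to it.

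The graph of $\theta$ meets the support of $\cE$ in a finite set. Its equations therefore form a regular sequence on each Cohen--Macaulay sheaf $\cH^j\cE$, and $R^j\pi_*K_\theta=L\theta^*\cH^j\cE$. So $V_b$ satisfies hard Lefschetz, and is a Lefschetz space. By Lemma \ref{wittring} it remains to compare the forms $Q_i$.

\emph{Step 1: deforming $\theta$ to zero.} Let $\mathbb D=R\cH om(-,\omega_B|_T[\dim B-4g])$. Grothendieck duality turns $S$ into an isomorphism $\cE\cong\mathbb D\cE$. By the Cohen--Macaulay property, $\mathbb D(\cH^j\cE[-j])$ is concentrated in degree $4g-j$. Fix $i\ge0$. The pairing $S(x,\eta^iy)$ gives a morphism
$$\tau_{\le2g-i}\cE(i)\to\mathbb D\big(\tau_{\le2g-i}\cE(i)\big)[2i].$$
Its source lies in degrees at most $2g-i$, and its target in degrees at least $2g-i$. It therefore comes from a unique pairing on $\mathcal A=(\cH^{2g-i}\cE)(i)[i-2g]$, with the same symmetry. This pairing is perfect by Theorem \ref{saito}$(ii)$.

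Pull $\mathcal A$ back along $s\theta:B\times\mathbb A^1\to T$ and push forward to $\mathbb A^1$. We obtain a complex as in Lemma \ref{homotopy}, with $n=2g-i$. Its form at $s=1$ is $\bigoplus_bQ_i(V_b)$. So this sum is Witt equivalent to the form on $H^{2g-i}(B,L0^*\mathcal A)$.

\emph{Step 2: removing the twist.} Everything is equivariant for scaling the fibres of $T$, with $\Omega^p_M$ in weight $p$. So $L0^*\mathcal A$ is a direct sum over weights, and the pairing matches weight $p$ with weight $2g-i-p$. For odd $i$ the form is thus hyperbolic, while $G_g^{-i}=0$.

Let $i$ be even. Only the weight $p=g-i/2$ contributes to the Witt class. The weight $p$ part of $L0^*\mathcal A$ is its analogue for $\cE'$ twisted by $\cO(2p-2g+i)$, and this twist is trivial when $p=g-i/2$. By Theorem \ref{saito}$(iii)$ we get the form
\begin{equation}\label{grform}
(-1)^{g-i/2}\int_Mx\,\eta^iy
\end{equation}
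on the part of $\Gr^P_{-i}H^{2g-i}(M)$ of type $(p,p)$. The other types form a hyperbolic summand, so we may use all of $\Gr^P_{-i}H^{2g-i}(M)$.

\emph{Step 3: passing to $X^{[g]}$.} The two properties of $\beta$ in Theorem \ref{saito}$(iii)$ say that $\bigoplus_mP_{m-2g-j}H^m$, indexed by $j$, is the monodromy filtration of the nilpotent operator $\beta$. So they determine $P$. On $X^{[g]}$ the map $\tau^j:H^{g-j}(\Omega^p)\to H^{g+j}(\Omega^p)$ is an isomorphism, as over $\C$ it is conjugate to a non-zero multiple of $\sigma^j$. Hence
$$\gamma(P_i)=\bigoplus_{p\le g+i}H^*(X^{[g]},\Omega^p).$$
So $\gamma$ identifies $\Gr^P_{-i}H^{2g-i}(M)$ with $H^g(X^{[g]},\Omega^{g-i})=G_g^{-i}$, and it takes \eqref{grform} to $Q_i$.
\end{proof}

\section{The local terms}
We first compute $[V_b]$ for a simple curve, and then study its constant term for an arbitrary curve. We continue to assume that there are finitely many polar curves.

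\begin{prop}\label{simple}
There are signs $\varepsilon_{g,h}$, with $\varepsilon_{g,h}=(-1)^{h/2}$ for even $h$, such that for every simple polar curve of geometric genus $h$ we have
$$[V_b]=\varepsilon_{g,h}\Tr_{k(C)/k}\qf{w(C)\jac(C)}\,z^h,\qquad\dim_{k(C)}V^i_b=\binom{2h}{h+i}.$$
\end{prop}
\begin{proof}
The construction of $V_b$ commutes with field extensions, so by Galois descent we may assume that $k(C)=k$. Trivialise $\cO(1)$ near $b$, and put $\xi=\theta(b)$ and $c=2g-h$. By Lemma \ref{dpi}, the zeros of $\pi^*\theta$ above $b$ form the smooth subvariety $A=\Pic^h(\widetilde C)$. Its normal bundle $\cN$ has rank $c$. Since $\omega_A$ and $\omega_M$ are trivial, we can fix a trivialisation of $\det\cN$.

\emph{Step 1: the derivative of $\pi^*\theta$.} Along $A$ put $D(x,y)=(\nabla_x\pi^*\theta)(y)$. We have $D(x,y)-D(y,x)=\pi^*d\theta(x,y)$, so $D$ is symmetric whenever one argument lies in $\ker d\pi$. In particular $D$ descends to $\cN$. We claim that it is non-degenerate there, with
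\begin{equation}\label{hessian}
\det D=(-1)^{g-h}w(C)\jac(C)\quad\text{in }k^\times/k^{\times2}.
\end{equation}

Let $A_\Sigma\to M$ be the relative Picard variety of the simultaneous normalisation over $\Sigma$. By Lemma \ref{dpi}, the image of $d\pi$ along $A_\Sigma$ is $T\Sigma$. So $\cN=\cN'\oplus\cN''$, where $\cN'=\ker d\pi/TA$ and $\cN''=TA_\Sigma/TA\cong T_b\Sigma\otimes\cO_A$. The form $\pi^*\theta$ kills the subbundle $\ker d\pi$ along $A_\Sigma$. Differentiating this shows that $\cN'$ and $\cN''$ are orthogonal for $D$. On $\cN''$ the form $D$ is the derivative of $\theta|_\Sigma$, with determinant $\jac(C)$.

By Lemma \ref{dpi}$(i)$ we have $\ker d\pi=TA^\perp$, so $\sigma_M$ is symplectic on $\cN'$. There $D(x,y)=\sigma_M(\nabla_xv_\theta,y)$. A symplectic form has square determinant, so we need the determinant of $\nabla v_\theta$ on $\cN'$. Up to sign, this operator is the infinitesimal action of $\xi$ through the group
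$$\ker(\Pic C\to\Pic\widetilde C)=H^0(\nu_*\cO^\times/\cO_C^\times),$$
which fixes each point $F$ of $A$.

We have $\cN_F=H^0(\sExt^1(F,F))$. The map $\rho$ in the proof of Lemma \ref{dpi} is generically bijective with torsion-free target, so $\cN'_F$ consists of the sections of the torsion of $\sExt^1(F,F)$. At a singular point with branches $C_i$, the completion of $F$ is $\bigoplus\cO_{C_i}$. The torsion there is $\bigoplus_{i\ne j}\Ext^1(\cO_{C_i},\cO_{C_j})$, and the summands have dimensions $C_i\cdot C_j$. A unit $a$ of $\nu_*\cO$ corresponds to the line bundle $a\cO_C$. Tensoring with it leaves a local deformation unchanged, and alters its identification with $F$ by $a$. So $a$ acts by conjugation, and $\xi$ acts on the $(i,j)$ summand with the single eigenvalue $\pm(\xi_i-\xi_j)$. Here $\xi_i$ is the value of $\xi$ on $C_i$.

Put $\Delta=\prod_{i<j}(\xi_i-\xi_j)^{C_i\cdot C_j}$, where the product is taken over all singular points. It is non-zero because $C$ is simple. As $\sum_{i<j}C_i\cdot C_j=g-h$, the determinant of $\nabla v_\theta$ is $(-1)^{g-h}\Delta^2$. The Galois group acts on $\Delta$ through the character $w(C)$. This proves \eqref{hessian} over $k(A)$, and hence over $k$, which is algebraically closed in $k(A)$.

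\emph{Step 2: the dimension of $V_b$.} By Step 1 the zero scheme of $\pi^*\theta$ near this fibre is $A$. Locally we can therefore write $\Omega^1_M=E_1\oplus E_2$, where $\pi^*\theta$ is a regular section of $E_1$ and $E_1|_A=\cN^*$. It follows that $\cH^{c+j}K_\theta=\det\cN^*\otimes\Omega^j_A$. The truncations of $K_\theta$ give a spectral sequence
$$H^q(A,\Omega^j_A)\Rightarrow V_b^{j+q-h}.$$
To see that it degenerates, we check over $\C$ that $\dim V_b=4^h$.

By Lemma \ref{limit}, near $(b,\xi)$ the set $\Lambda$ is the conormal bundle of $\Sigma$. The graph of $\theta$ meets it transversally since $\jac(C)\neq0$. So by Theorem \ref{saito}$(i)$, $\dim V_b$ is the multiplicity of this conormal bundle in the characteristic cycle of $\bigoplus\cP_i$. Choose a local function $f$ with $df(b)=\xi$ such that $f|_\Sigma$ has a non-degenerate critical point at $b$. The multiplicity is the dimension of the vanishing cycles of $\bigoplus\cP_i$ for $f$ at $b$; see \cite{KS}. By the decomposition theorem and proper base change, this is $\dim H^*(\pi^{-1}(b),\phi_{f\pi}\Q)$. Step 1 applies to $df$, so $f\pi$ is Morse--Bott along $A$. Thus $\phi_{f\pi}\Q$ is a shift of the rank one local system on $A$ given by the square roots of the Hessian determinant. It is trivial because $\det\cN$ is trivial. So $\dim V_b=\dim H^*(A)=4^h$.

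\emph{Step 3: the form on $V_b$.} The spectral sequence is a module over $H^*(M)$, so $\eta$ acts on its terms as $\eta|_A$. Index the resulting filtration of $V_b$ by $j-q$. It is stable under $\eta$ and its graded pieces satisfy hard Lefschetz, so it is a filtration by subrepresentations. The sheaves $\cH^{c+j}K_\theta$ are Cohen--Macaulay of codimension $c$, so duality exchanges the truncations of $K_\theta$, and the filtration is self-dual. Hence $V_b$ is Witt equivalent to its middle graded piece $\bigoplus_jH^j(A,\Omega^j_A)$.

The form on this piece comes, by Serre duality on $A$, from the isomorphisms
$$\cH^{c+j}K_\theta\cong\sExt^c(\cH^{c+h-j}K_\theta,\omega_M)=\cH om(\cH^{c+h-j}K_\theta,\omega_A).$$
These can be computed locally, where $K_\theta$ is the Koszul complex of a regular sequence tensored with $\bigwedge^\bullet E_2$. They are $(\det D)^{-1}$ times the wedge product, up to a sign depending only on $c$, $h$ and $j$. Skew-adjointness of $\eta$ forces the signs on $H^j(A,\Omega^j)$ to alternate with $j$. So the form is
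$$\epsilon\,(\det D)^{-1}(-1)^j\int_Axy$$
for a sign $\epsilon$ depending only on $c$ and $h$. Lemma \ref{abelian}, Proposition \ref{compare} and \eqref{hessian} now give the formula, with $\varepsilon_{g,h}=(-1)^{g-h}\epsilon$.

Let $h$, and hence $c$, be even. The sign $\epsilon$ comes from the local model, so we may find it over $\Q$ from the product of an abelian variety with $\PP^c$. We use the section $\alpha=\sum_{i=1}^{c/2}(x_{2i-1}dx_{2i}-x_{2i}dx_{2i-1})$ of $\Omega^1_{\PP^c}(2)$. It has one zero, where $\det D=1$. By the K\"unneth formula, $\qf\epsilon$ is the form $S$ on $H^c(\PP^c,K_\alpha)$. By Lemma \ref{homotopy} applied to $s\alpha$, this is Witt equivalent to $S$ on $H^{c/2}(\PP^c,\Omega^{c/2})$, which is $\qf{(-1)^{c/2}}$. So $\varepsilon_{g,h}=(-1)^{g-h+c/2}=(-1)^{h/2}$.
\end{proof}

\begin{defn}\label{mult}
For any polar curve define $m_h(C)\in\W(k)$ by $[V_b]=\sum_h\varepsilon_{g,h}m_h(C)z^h$. We lift $m_0(C)$ to $\GW(k)$ by setting
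$$m_0(C)=[V^0_b,S]+\sum_{i>0}(-1)^i\dim_k(V^i_b)\,\mathbb H.$$
Its rank is the Euler characteristic of $V_b$.
\end{defn}

\begin{prop}\label{cosection}
The element $m_0(C)$ is independent of $\theta$, and it vanishes unless $C$ is rational.
\end{prop}
\begin{proof}
We work over an affine neighbourhood of $b$ on which $\cO(1)$ is trivial, and write $M_b=\pi^{-1}(b)$. Let $\theta_0$, $\theta_1$ and $\xi$ be $1$-forms whose pullbacks have no zeros outside $M_b$. For instance, we may take $\xi=\theta_0$. Let $K$ be the Koszul complex of $(1-s)\theta_0+s\theta_1$, and let $\iota$ be contraction with $v_\xi$. As $v_\xi$ is tangent to the fibres, $\iota$ anticommutes with the differential of $K$. So $I=\mathrm{im}(\iota)$ is a subcomplex. It is isotropic, since $\iota x\wedge\iota y=\iota(x\wedge\iota y)$ vanishes in top degree.

Let $I^\vee=R\cH om(I,\omega_M[-2g])$, computed with an injective resolution of $\omega_M$. The total complex $K'$ of $I\to K\to I^\vee$ inherits a perfect symmetric pairing. Where $v_\xi\ne0$, we have $I=\bigwedge^\bullet\ker(v_\xi)$ and this sequence is short exact. So $K'$ is supported on $M_b\times\mathbb A^1$, and Lemma \ref{homotopy} applies to $R\Gamma(K')$.

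Now let $s$ be $0$ or $1$. Outside $M_b$, the complex $I$ is the Koszul complex of a nowhere vanishing section. So $R\Gamma(I)$ is finite dimensional, and $R\Gamma(K')$ is obtained from $R\Gamma(K)$ by algebraic surgery on it. Surgery preserves the Witt class \cite{Ra}. Hence $\theta_0$ and $\theta_1$ give the same Witt class. For the ranks, the exact sequence $0\to\ker\iota\to K\to I[-1]\to0$ gives $\chi(K)=\chi(\ker\iota/I)$. The terms of $\ker\iota/I$ are supported on $M_b$ and do not depend on $s$, so the ranks agree too.

If $C$ is not rational, choose $\xi$ with $\xi(b)\notin\Lambda_b$. By Lemma \ref{dpi} we can shrink the neighbourhood so that $v_\xi$ has no zeros. Then $K'$ is exact and $\ker\iota=I$, so the Witt class and the rank both vanish.
\end{proof}

\section{The arithmetic Yau--Zaslow formula in every genus}
We can now assemble the results in characteristic $0$.

\begin{proof}[Proof of Theorem \ref{classes}]
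A general $\theta$ has finitely many polar curves by Lemma \ref{general}. Parts $(ii)$ and $(iii)$ are Propositions \ref{cosection} and \ref{simple}. Comparing coefficients of $z^h$ in Theorems \ref{goettsche} and \ref{localise} gives $(i)$ in $\W(k)$, since $n_{g,h}=0$ for odd $h$. The rank of $\sum m_0(C)$ is
$$\chi(M,K_\theta)=\int_Mc_{2g}(\Omega^1_M(2))=\sum_j2^j\int_{X^{[g]}}c_{2g-j}(\Omega^1)\,\tau^j,$$
by Riemann--Roch and Proposition \ref{compare}. The terms with $j>0$ vanish because of their Hodge type. What remains is the Euler number of $X^{[g]}$, which is $\rank n_{g,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{general} and Theorem \ref{classes}, the curves in question are simple and \eqref{maineq} holds in $\W(k)$. For $h=0$ it holds in $\GW(k)$, since $r_{g,0}=\rank n_{g,0}$. It remains to show over $\C$ that the number $r_h$ of polar curves of genus $h>0$ is $r_{g,h}$. Put $r_0=r_{g,0}$ and $x=2-y-y^{-1}$.

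For a constructible complex $\mathcal Q$ on $B$, let $I(\mathcal Q)$ be the intersection number in $T$ of its characteristic cycle with the graph of $\theta$. Above a rational curve $\pi^*\theta$ has a single zero, by Lemmas \ref{dpi} and \ref{general}, so there $V_b=V^0_b$. Together with Proposition \ref{simple}, this gives
$$\sum_i(-y)^iI(\cP_i)=\sum_{i,b}(-y)^i\dim V^i_b=\sum_hr_hx^h.$$
Let $\varphi_n:Y_n\to B$ be the relative Hilbert scheme of $n$ points on the curves in $|L|$. It is smooth of dimension $g+n$, and is the space of stable pairs with $\chi=n+1-g$. Computing the Euler characteristic of the Koszul complex of $\varphi_n^*\theta$ by Theorem \ref{saito}$(i)$ and by Riemann--Roch gives
$$I(R\varphi_{n*}\Q[g+n])=\int_{Y_n}c_{g+n}(\Omega^1(2))=\sum_j2^j\int_{Y_n}c_{g+n-j}(\Omega^1)\beta^j.$$
In the Grothendieck group of constructible complexes, the Macdonald formula of \cite{MY} and \cite{MS1} reads
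$$\sum_n(-y)^{n+1-g}\big[R\varphi_{n*}\Q[g+n]\big]=x^{-1}\sum_i(-y)^i[\cP_i].$$
Finally, let $\Pi$ be the numerator in \eqref{rseries}, and write the denominator as $1-2\Gamma$. By \cite[Theorem 6]{MPT}, the series $\sum_n(-y)^{n+1-g}\int_{Y_n}c_{g+n-j}(\Omega^1)\beta^j$ is the coefficient of $t^g$ in $x^{-1}\Pi\,\Gamma^j$. Combining these statements, $\sum r_hx^h$ is the coefficient of $t^g$ in $\Pi/(1-2\Gamma)$.
\end{proof}

\begin{rem}
Theorem \ref{main} also holds for a pencil of integral curves of genus $g=1$. In that case $M\cong X$, Proposition \ref{compare} follows from Witt's theorem on $H^2(X)$, and the rest of the proof is unchanged.
\end{rem}

\begin{example}
Write $\chi=\chi^{mot}(X)$. For $g=2$ the $324$ rational curves have count $\lambda^2\chi+\qf{-2}\chi+24\qf1$. On a quartic surface there are $160$ polar curves of genus $1$, with count $80\,\mathbb H$. There are $40$ of genus $2$, with count $\qf{-1}\chi+8\,\mathbb H$.
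\end{example}

\begin{rem}
For $h=0$ and nodal curves, Theorems \ref{main} and \ref{goettsche} give
$$\sum_C\Tr_{k(C)/k}\qf{(-1)^gw(C)}=\chi^{mot}(X^{[g]}).$$
The form $\qf{(-1)^gw(C)}$ has the rank, signatures and discriminant assigned to the compactified Jacobian of $C$ in \cite[\S6]{PP}. So reducing modulo $J_g$ recovers Theorem \ref{pp}. Here the factor at a node in \cite{PP} is to be read as the norm of the whole of $1+\qf{-2}-\qf{2\alpha_p}$, which is the reading that gives the discriminant stated there.

If $k=\mathbb R$ and $X(\mathbb R)$ has Euler characteristic $a$, the signature of $Z_X(t)$ is $\prod_d(1+t^d)^{-a}(1-t^{2d})^{-(24-a)/2}$. This recovers the formula of \cite{KR}.
\end{rem}

\begin{rem}\label{points}
Let $X$ be a quartic, and take a general line meeting it in the spectrum of an \'etale algebra $E$. The planes through the line form a Lefschetz pencil. Levine's Riemann--Hurwitz formula \cite{Le2} shows that its nodal members satisfy
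$$\sum_C\Tr_{k(C)/k}\qf{w(C)}=\qf{-1}\chi^{mot}(X)+\Tr_{E/k}\qf1\quad\text{in }\W(k).$$
So the Welschinger count of genus $2$ curves through two rational points depends on the two residual points of the line.
\end{rem}

\section{Odd characteristic}
In this section $\mathrm{char}(k)=p>2$ and the curves in $|L|$ are geometrically integral. If $k$ is finite we replace it by the union of its extensions of odd degree, which does not change $\GW(k)$. So we may assume that $k$ is infinite.

\begin{defn}\label{multp}
Suppose that $|L|$ contains finitely many rational curves. Choose $\theta$ which is a generator at each of them. By Lemma \ref{limit}, a rational curve $C$ is then isolated among the polar curves. By Lemma \ref{dpi}, the only zero of $\pi^*\theta$ above it is $\nu_*\cO$. So $V_b^0$ is free of rank one over the local algebra of this isolated zero, and we put $m_0(C)=[V^0_b,S]\in\GW(k)$. The proof below shows that this is independent of $\theta$.
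\end{defn}

\begin{lemma}\label{lift}
The pair $(X,L)$ lifts to a complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$.
\end{lemma}
\begin{proof}
The bundle $L$ is primitive and ample over $\overline k$, since otherwise Riemann--Roch produces a non-integral member of $|L|$. The moduli stack of primitively polarised $K3$ surfaces is regular and flat over $\mathbb Z[\frac12]$; see \cite{De}, \cite{Og} and \cite[Theorem 5]{MP}. Our $k$-point lifts to a smooth chart \cite[Th\'eor\`eme 6.3]{LMB}. The local ring of the chart is regular, so dividing it by suitable regular parameters gives a discrete valuation ring in which $p\ne0$. Extend its residue field to $k$ and complete. The polarisation over $R$ is represented by a line bundle, because $\mathrm{Br}(R)=\mathrm{Br}(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Take $R$ as in Lemma \ref{lift}, with fraction field $k'$. The curves in the linear system over $k'$ are geometrically integral, as this is an open condition. We have $\GW(k)\cong\GW(R)\hookrightarrow\GW(k')$. The Hodge cohomology of the lifted surface is a unimodular form over $R$, and any diagonalisation of it over $k$ lifts. So this inclusion matches the elements $n_{g,h}$ of the two fibres. The lifts of $\theta$ to $R$ are Zariski dense over $k'$, and we choose one which is general.

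Let $C$ be a simple polar curve of genus $h$ over $k$, so that $C$ is nodal. The locus $\Sigma$ where its nodes persist is smooth over $R$. Since $\jac(C)\ne0$, the zero scheme of $\theta|_\Sigma$ is \'etale over $R$ at $C$. So $C$ lifts uniquely to a polar curve of genus $h$, defined over the unramified extension of $R$ with residue field $k(C)$. The classes $w$ and $\jac$ of the lift are represented by units, which reduce to those of $C$.

In the situation of $(ii)$, Lemma \ref{limit} shows that a polar curve of genus $h$ over $k'$ specialises to a polar curve. This curve has genus at most $h$, so it is simple, and the same lemma shows that its genus is exactly $h$. The two sums in \eqref{maineq} therefore agree term by term, and $(ii)$ follows from Theorem \ref{main}.

For $(i)$, the moduli space lifts to a smooth projective scheme $M_R$ over $R$; see \cite{Mu} and \cite[\S2]{Ch}. Let $C$ be a rational curve over $k$. As $R$ is henselian, the isolated zero of $\pi^*\theta$ above $C$ lies on a connected component $Z_C$ of the zero scheme which is finite over $R$. It is cut out by $2g$ equations, so it is flat over $R$. The corresponding summand of $H^{2g}(M_R,K_\theta)$ is then a free $R$-module with a unimodular form, whose special fibre is $m_0(C)$.

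By Lemma \ref{limit}, the generic fibre of $Z_C$ lies above rational curves. Conversely, a rational curve over $k'$ specialises to some rational curve $C$, and every zero above it lies on $Z_C$. Hence
$$m_0(C)=\sum_{C'}m_0(C')\quad\text{in }\GW(k'),$$
where $C'$ runs over the rational curves specialising to $C$. By Theorem \ref{classes}, this is independent of $\theta$, and its sum over all $C$ is $n_{g,0}$. If $C$ is nodal then it is simple, and its unique lift gives $m_0(C)=\Tr_{k(C)/k}\qf{w(C)}$.
\end{proof}

\end{document}
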